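\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathfrak i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\hd}{\hat d}
\newcommand{\st}{\operatorname{st}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A gap theorem for Cayley automatic groups]{A gap theorem for acylindrically hyperbolic Cayley automatic groups}
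\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cayley distance function of a Cayley automatic structure records how far the element spelled by a normal form can be from the element which it encodes. Berdinsky, Elder and Taback conjectured that this function is bounded below by a linear function unless the group is automatic. We prove their conjecture for all acylindrically hyperbolic groups. No assumption is made on the Dehn function or on presentations: starting from a Cayley automatic structure whose distance function is sublinear along some sequence of scales, we construct an automatic structure. It follows that an arbitrary Cayley automatic group $G$ is automatic if and only if $G*\Z$ admits a structure of this kind.
\end{abstract}

\maketitle

\section{Introduction}

Cayley automatic groups were introduced by Kharlampovich, Khoussainov and Miasnikov \cite{KKM}. As in an automatic group, the elements are named by the words of a regular language, and multiplication by a generator is recognised by a synchronous automaton. The difference is that a word need not spell the element which it names. The word problem can still be solved in quadratic time, but the class is much larger. It contains the finitely generated nilpotent groups of class two \cite{KKM}, the Baumslag--Solitar groups \cite{BK} and the higher rank lamplighter groups \cite{BPT}.

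Berdinsky and Trakuldit \cite{BT1} proposed a way to measure this difference. Write the normal forms over a generating set, so that a normal form $w$ spells one element $\pi(w)$ and names another element $\psi(w)$. The \emph{Cayley distance function} $h(n)$ is the largest distance between $\pi(w)$ and $\psi(w)$ for normal forms of length at most $n$. They proved that the group is automatic if $h$ is bounded, and they asked whether $h$ can grow more slowly than the identity function $\ii$ for a group which is not automatic \cite{BT1,BT2}; see also \cite{KB}.

A Cayley automatic group is called \emph{$\ii$-separated} if $\liminf h(n)/n>0$ for every Cayley automatic structure on it. Berdinsky, Elder and Taback \cite{BET} showed that a group is $\ii$-separated if its Dehn function is strongly-super-polynomial, or if it is infinitely presented and dense, in the sense that new relators are needed at every scale. They obtained weaker lower bounds for all groups which have super-quadratic Dehn function or are not finitely presented, and made the following conjecture.

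\begin{conjecture}[{\cite[Conjecture 1]{BET}}]
Every Cayley automatic group which is not automatic is $\ii$-separated.
\end{conjecture}

The bounds in \cite{BET} are obtained by filling loops. They are quantitative versions of two known obstructions to automaticity, and they give no information about a group with quadratic Dehn function. The conjecture, however, concerns every non-automatic group, whatever the reason for its failure to be automatic. We therefore argue in the opposite direction, and build an automatic structure from the hypothesis that $\liminf h(n)/n=0$.

Recall that a group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space. Examples include non-elementary relatively hyperbolic groups, CAT(0) groups with a rank one element which are not virtually cyclic, and one-relator groups with at least three generators; see \cite[Section 8]{Osin}. Our main result is the following.

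\begin{theoremx}[Acylindrically hyperbolic groups]\label{thmA}
Every acylindrically hyperbolic Cayley automatic group is either automatic or $\ii$-separated.
\end{theoremx}

The class of Cayley automatic groups is closed under free products \cite{KKM}. Theorem~\ref{thmA} shows that, after a free product with $\Z$, the distance function detects automaticity in every Cayley automatic group.

\begin{theoremx}[Free products]\label{thmB}
Let $G$ be any Cayley automatic group. Then $G*\Z$ is $\ii$-separated if and only if $G$ is not automatic.
\end{theoremx}

We mention some other consequences.
\begin{itemize}
\item An acylindrically hyperbolic Cayley automatic group is $\ii$-separated whenever it is not finitely presented or fails to satisfy a quadratic isoperimetric inequality. For these groups the lower bounds in \cite[Theorems A and B]{BET} all become linear.
\item If $H_{2k+1}$ is a Heisenberg group with $k\geq2$, then $H_{2k+1}*\Z$ is $\ii$-separated, although its Dehn function is quadratic.
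\item The conjecture holds for all free-by-cyclic groups $F_k\rtimes\Z$, whose Dehn functions are at most quadratic \cite{BG}. Indeed, such a group is either virtually $F_k\times\Z$, hence automatic, or acylindrically hyperbolic \cite[Corollary 1.5]{GH}.
\end{itemize}
The linear bound in Theorem~\ref{thmA} is sharp, since $BS(1,2)*\Z$ has a structure with $h(n)=O(n)$ by \cite[Theorem 11]{BT1} and \cite[Theorem 3.3]{BT2}. We do not settle the conjecture for groups which are not acylindrically hyperbolic.

The proof does not show that $h$ is bounded. It finds a regular set of normal forms on which $\pi$ and $\psi$ are a bounded distance apart, and which is large enough for the whole group to be recovered from it. These are the normal forms which begin and end by running along axes of a suitably chosen loxodromic element.

In Section~\ref{sec:prelim} we recall the definitions and draw the first consequences of a sublinear distance function. Section~\ref{sec:proj} collects facts about acylindrical actions. In Section~\ref{sec:strands} we study the periodic paths of the automaton along an axis and choose the loxodromic element. In Section~\ref{sec:settled} we show that $\pi$ and $\psi$ are close on the normal forms just described, and in Section~\ref{sec:dense} we show that there are enough of them. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:main}.

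\section{Automatic and Cayley automatic groups}\label{sec:prelim}

We refer to \cite{Epstein} for regular languages and synchronous automata. Let $S$ be a finite symmetric generating set of a group $G$, let $\pi\colon S^*\to G$ be the evaluation map, and let $d$ be the word metric. We write $\|g\|=d(1,g)$ for $g\in G$, and $|w|$ for the length of a word $w$. The factor of $w$ formed by the letters in positions $i+1,\dots,j$ is denoted $w[i,j]$, and $w(i)=\pi(w[0,i])$. If $i\geq|w|$, then $w(i)=\pi(w)$ and the suffix $w[i,\infty)$ is empty. A word \emph{has period $P$} if any two of its letters whose positions differ by $P$ are equal. In particular, every word of length at most $P$ has period $P$.

\subsection{The Cayley distance function}

\begin{definition}
A \emph{Cayley automatic structure} for $G$ over $S$ consists of a regular language $L\subseteq S^*$ and a bijection $\psi\colon L\to G$ such that, for each $s\in S$, the relation $\{(w,w')\in L^2\mid\psi(w)s=\psi(w')\}$ is accepted by a synchronous two-tape automaton. Its \emph{Cayley distance function} is
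\[h(n)=\max\{d(\pi(w),\psi(w))\mid w\in L,\ |w|\leq n\}.\]
The group is \emph{$\ii$-separated} if, for every such structure over every finite symmetric generating set, there are positive integers $K,M$ with $n\leq Kh(Mn)$ for all large $n$.
\end{definition}

As $h$ is non-decreasing, the last condition is equivalent to $\liminf h(n)/n>0$. The group is \emph{automatic} if it has a structure with $\psi=\pi|_L$. We will use the following criterion.

\begin{theorem}[{\cite[Theorems 2.3.5 and 2.5.1]{Epstein}}]\label{thm:ft}
Let $\Lambda\subseteq S^*$ be a regular language with $\pi(\Lambda)=G$. Suppose there is a constant $C$ such that $d(w(i),w'(i))\leq C$ for all $i$ whenever $w,w'\in\Lambda$ and $d(\pi(w),\pi(w'))\leq1$. Then $G$ is automatic.
\end{theorem}

\subsection{Paths in the automata}

Fix a Cayley automatic structure $(L,\psi)$. The group acts on $L$ on the right by $w\cdot f=\psi^{-1}(\psi(w)f)$. A \emph{chain} is a sequence of words of $L$, each obtained from the previous one by the action of an element of $S$. Composing the defining relations shows that $\{(w,w\cdot f)\mid w\in L\}$ is accepted by a synchronous automaton $\cM_f$ for every $f\in G$. Let $\cA$ be an automaton accepting $L$.

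All automata are deterministic, and every state lies on a path from the start state to an accept state. A \emph{component} is a strongly connected component. It is \emph{branching} if it contains two edges leaving the same state. Every state of a branching component carries two distinct loops of equal length. Any other component is a simple cycle or a single state without a loop.

By the pumping lemma there is a constant $m$ such that
\begin{equation}\label{eq:length}
\bigl|\,|w|-|w\cdot s|\,\bigr|\leq m\quad\text{and}\quad |w|\leq m\|\psi(w)\|+m\qquad(w\in L,\ s\in S);
\end{equation}
see \cite[Lemma 3.1]{BET} and its proof. We take $m$ larger than the number of states of $\cA$. A \emph{prefix} will mean a prefix of a word of $L$. Each prefix $p$ extends to a word $\bar p\in L$ by at most $m$ letters, which we choose to depend only on the state reached by $p$.

Let $\Gamma$ be the directed graph whose vertices are the pairs $(g,q)$, where $g\in G$ and $q$ is a state of $\cA$, with an edge labelled $s$ from $(g,q)$ to $(gs,q')$ whenever $\cA$ has an edge labelled $s$ from $q$ to $q'$. The group acts on $\Gamma$ on the left. Paths in $\Gamma$ are always directed, and distances between vertices refer to their $G$-coordinates. We identify a prefix with the path which it labels from $(1,q_0)$, where $q_0$ is the start state. A path in $\Gamma$ is \emph{confined} if its image in $\cA$ lies in one component. Every finite path consists of at most $m$ confined paths joined by single edges.

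\subsection{Sublinear scales}

From now until the proof of Theorem~\ref{thmA} we assume that
\begin{equation}\label{eq:H}
\liminf_{n\to\infty}h(n)/n=0.
\end{equation}
Choose $N_k\geq k^2$ with $h(N_k)\leq N_k/k^2$, and let $\cN=\{\lfloor N_k/k\rfloor\mid k\geq1\}$. For every constant $C$ we have $h(Cn)/n\to0$ as $n\to\infty$ in $\cN$. \emph{The notation $o(n)$ always refers to $n\to\infty$ in $\cN$.} Thus two words of $L$ of length $O(n)$, whose images under $\pi$ are a bounded distance apart, are joined by a chain of length $o(n)$.

\begin{lemma}\label{lem:basic}
The following estimates hold uniformly for words of length $O(n)$.
\begin{enumerate}
\item If $p$ is a prefix, then $|p|\leq m\|\pi(p)\|+o(n)$.
\item At most $2^{o(n)}$ prefixes have any given image under $\pi$.
\item Fix $f\in G$. If $(p,p')$ labels a path from the start state of $\cM_f$, then $d(\pi(p),\pi(p'))=o(n)$.
\end{enumerate}
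\end{lemma}

\begin{proof}
We have $d(\pi(p),\psi(\bar p))=o(n)$. With \eqref{eq:length} this gives (1). It also gives (2), since $p\mapsto\psi(\bar p)$ is at most $(m+1)$-to-one and a ball of radius $o(n)$ has $2^{o(n)}$ elements. For (3), extend $(p,p')$ to an accepted pair by a bounded number of letters, as in \cite[Theorem 2.1]{BT2}.
\end{proof}

\begin{lemma}\label{lem:confined}
If $u$ labels a confined path, then $|u|\leq m\|\pi(u)\|+m^2$. Two confined paths with the same initial and terminal vertices are equal.
\end{lemma}

\begin{proof}
Let $v$ label a loop of $\cA$ at the state reached by a prefix $p$. Applying Lemma~\ref{lem:basic}(1) to $pv^n$ and dividing by $n$ gives $|v|\leq m\|\pi(v)\|$. The first claim follows by closing $u$ up to a loop.

If the second claim fails, there are distinct loops $v,v'$ at one state with $\pi(v)=\pi(v')$. If $vv'=v'v$, then $v$ and $v'$ are different powers of one word, so some non-empty loop represents $1$. This contradicts the inequality just proved. Otherwise the $2^n$ products of $n$ factors from $\{vv',v'v\}$ are distinct and have the same image under $\pi$, contradicting Lemma~\ref{lem:basic}(2).
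\end{proof}

In particular, confined paths are quasi-geodesics in $G$ with uniform constants.

\section{Acylindrical actions and projections}\label{sec:proj}

An isometric action of $G$ on a space $X$ is \emph{acylindrical} if for every $\eps$ there are $R,N$ such that, whenever $d_X(x,x')\geq R$, at most $N$ elements move both $x$ and $x'$ by at most $\eps$. From now on we fix a non-elementary acylindrical action of $G$ on a $\delta$-hyperbolic geodesic space $X$ with base point $x_0$. Put $\hd(g,g')=d_X(gx_0,g'x_0)$, and rescale $X$ so that $\hd\leq d$. Distances in $G$ are measured with $d$ unless $\hd$ is mentioned. For standard facts about hyperbolic spaces we refer to \cite{CDP}.

By \cite[Theorem 1.1]{Osin}, every subgroup of $G$ has bounded orbits, or is virtually cyclic and contains a loxodromic element, or contains independent loxodromic elements. In particular every element is elliptic or loxodromic. If $\gamma$ is loxodromic, the stabiliser of $\gamma^{+\infty}$ is virtually cyclic and therefore also fixes $\gamma^{-\infty}$. Hence the stabiliser $E(\gamma)$ of the pair $\{\gamma^{\pm\infty}\}$ contains $\langle\gamma\rangle$ with finite index, and any element outside $E(\gamma)$ carries this pair to a disjoint pair.

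\begin{lemma}\label{lem:rigid}
If $\gamma$ is loxodromic and $d(\gamma^n,gv^n)=o(n)$, where $g,v\in G$, then $gv^kg^{-1}=\gamma^k$ for some $k\geq1$.
\end{lemma}

\begin{proof}
Put $u=gvg^{-1}$. Then $u^nx_0\to\gamma^{+\infty}$ along $\cN$, so $u$ is loxodromic and lies in $E(\gamma)$. Thus $u^k=\gamma^l$ for some $k\geq1$ and $l\in\Z$. Since $\langle\gamma\rangle$ is undistorted, $d(\gamma^n,u^n)=o(n)$ forces $l=k$.
\end{proof}

\begin{lemma}\label{lem:semigroup}
A subsemigroup of $G$ which contains an element of infinite order and no loxodromic element has bounded orbits in $X$.
\end{lemma}

\begin{proof}
Gromov products are based at $x_0$. If $g$ is not loxodromic, then $(gx_0\,|\,g^{-1}x_0)\geq\hd(1,g)/2-C_\delta$ for a constant $C_\delta$ depending only on $\delta$; see \cite[Lemma 2.1]{Osin}. Let $a$ be an element of infinite order in the semigroup. It is elliptic, so $\hd(1,a^k)$ is bounded. Let $b$ be any element of the semigroup and put $\ell=\hd(1,b)$. Applying the inequality to $a^kb$ gives
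\[(a^kbx_0\,|\,b^{-1}x_0)\geq\ell/2-C\qquad(k\geq0),\]
with $C$ independent of $k$ and $b$. By hyperbolicity $(a^kbx_0\,|\,bx_0)\geq\ell/2-C'$. If $\ell$ is large, all the elements $a^k$ therefore move both $x_0$ and the point of $[x_0,bx_0]$ at distance $\ell/4$ from $x_0$ by an amount bounded independently of $\ell$. Acylindricity now bounds $\ell$.
\end{proof}

A \emph{$\lambda$-line} is a sequence $Y=(y_j)_{j\in\Z}$ in $G$ with $d(y_j,y_{j+1})\leq\lambda$ and $\hd(y_i,y_j)\geq|i-j|/\lambda-\lambda$. For $x\in X$ let $\tau_Y(x)$ be the least index $j$ minimising $d_X(x,y_jx_0)$, and write $\tau_Y(g)=\tau_Y(gx_0)$. By the usual properties of projection to a quasi-geodesic, there is a constant $C_\lambda$ such that
\begin{equation}\label{eq:lip}
|\tau_Y(y_j)-j|\leq C_\lambda,\qquad |\tau_Y(x)-\tau_Y(x')|\leq C_\lambda d_X(x,x')+C_\lambda,
\end{equation}
and such that, if $|\tau_Y(x)-\tau_Y(x')|>C_\lambda$, then $[x,x']$ passes within $C_\lambda$ of $y_jx_0$ for every $j$ between $\tau_Y(x)$ and $\tau_Y(x')$.

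Part (2) of the next lemma is a form of the superlinear divergence used by Sisto \cite{Sisto} to prove the Morse property. We also need the stronger bound (1) for periodic paths.

\begin{lemma}\label{lem:far}
For every $\lambda$ there is a constant $B$ with the following property. Given $T$ and $\eps>0$, there is $R$ such that, if $Y$ is a $\lambda$-line and $g_0,\dots,g_N$ are points at distance more than $R$ from $Y$ with $d(g_{i-1},g_i)\leq T$, then
\begin{enumerate}
\item $|\tau_Y(g_0)-\tau_Y(g_N)|\leq B$ if $g_i=g_0v^i$ for some $v\in G$ and all $i$;
\item $|\tau_Y(g_0)-\tau_Y(g_N)|\leq\eps N+B$ in all cases.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=C_\lambda+2\delta$. Choose an integer $b\geq C_\lambda$ so large that only finitely many elements move both of two given points at distance at least $b/\lambda-\lambda$ by at most $2\kappa+2$. We claim that for each geodesic segment $I\subseteq X$ there is $R_I$ such that, for all $g$, $j$ and $Y$,
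\begin{equation}\label{eq:segment}
\text{if $y_jx_0$ and $y_{j+b}x_0$ lie within $\kappa$ of $gI$, then $d(g,Y)\leq R_I$.}
\end{equation}
We may assume $g=1$. Cover $I$ by finitely many unit balls. There are finitely many possibilities for $t=y_j^{-1}y_{j+b}$ and for two balls of the cover lying within $\kappa$ of $y_jx_0$ and $y_{j+b}x_0$ respectively. If $y,y'$ are two values of $y_j$ with the same data, then $y^{-1}y'$ moves $x_0$ and $tx_0$ by at most $2\kappa+2$. So there are only finitely many possible $y_j$, which proves \eqref{eq:segment}. In particular, $|\tau_Y(gx)-\tau_Y(gx')|\leq b$ whenever $d(g,Y)>R_{[x,x']}$.

There are finitely many $v$ with $\|v\|\leq T$, so in (1) we may allow $R$, but not $B$, to depend on $v$. If $v$ is elliptic, there is a point $x$ whose $\langle v\rangle$-orbit has diameter bounded in terms of $\delta$ alone. Take $R=R_{[x_0,x]}$. Then $\tau_Y(g_i)$ is within $b$ of $\tau_Y(g_ix)$, and $|\tau_Y(g_0x)-\tau_Y(g_Nx)|$ is bounded independently of $v$ by \eqref{eq:lip}.

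Suppose that $v$ is loxodromic and $|\tau_Y(g_0)-\tau_Y(g_N)|>b$. Then some subsegment $I_0$ of $[g_0x_0,g_Nx_0]$ of length at most $b\lambda+2C_\lambda$ passes within $C_\lambda$ of two points $y_jx_0$ and $y_{j+b}x_0$. The points $g_ix_0$ form a quasi-geodesic with constants depending on $v$. Choose one of them well before $I_0$ and one well after it, using $g_0x_0$ or $g_Nx_0$ if there is no room. By thinness of quadrilaterals, $I_0$ lies within $2\delta$ of a segment $g_i[x_0,v^lx_0]$, where $0\leq i\leq N$ and $l$ is bounded in terms of $v$ and $\lambda$. Now \eqref{eq:segment} bounds $d(g_i,Y)$, which is a contradiction if $R$ is large. This proves (1).

For (2), cut the sequence into blocks of $\lceil B/\eps\rceil$ steps and one shorter block. Apply (1) to the two ends of each block, with $N=1$ and with $T\lceil B/\eps\rceil$ in place of $T$.
\end{proof}

\begin{lemma}\label{lem:tube}
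For every $\lambda$ there is $\mu$ such that a confined path with both ends within $T$ of a $\lambda$-line $Y$ lies within $\mu$ of $Y$, apart from its first and last $\mu(T+1)$ edges.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem:far} for steps of length $1$ and $\eps=1/(2m\lambda)$. Consider a subpath with $N$ edges whose ends $g,g'$ are within $T'$ of $Y$ and whose other vertices are farther than $R$ from $Y$. By \eqref{eq:lip} and Lemma~\ref{lem:far}(2),
\[d(g,g')\leq\lambda|\tau_Y(g)-\tau_Y(g')|+C(T'+1)\leq N/(2m)+C'(T'+1).\]
Lemma~\ref{lem:confined} then gives $N\leq C''(T'+1)$, with $C''$ depending only on $\lambda$. Apply this with $T'=\max\{T,R\}$ to the parts before the first and after the last visit to the $R$-neighbourhood of $Y$, and with $T'=R$ to the excursions between visits.
\end{proof}

\section{Strands}\label{sec:strands}

\subsection{Periodic paths along an axis}

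Let $\gamma$ be loxodromic. A \emph{$\gamma$-axis} is a sequence $Y=(y\gamma^j)_{j\in\Z}$, which we also write $y\langle\gamma\rangle$. It is a $\lambda$-line with $\lambda$ depending only on $\gamma$. The axes $y\langle\gamma\rangle$ and $y'\langle\gamma\rangle$ are \emph{parallel} if $y^{-1}y'\in E(\gamma)$. Parallel axes are at uniformly bounded Hausdorff distance. Non-parallel axes have no common endpoint in $\partial X$, so their bounded neighbourhoods in $G$ have finite intersection.

\begin{definition}
A \emph{strand} of an axis $Y$ is a bi-infinite path in $\Gamma$ which is at finite Hausdorff distance from $Y$ and whose image in $\cA$ is periodic. It is \emph{positive} or \emph{negative} according as $\tau_Y$ tends to $+\infty$ or $-\infty$ along it.
\end{definition}

\begin{lemma}\label{lem:finite}
An axis has finitely many strands, and they are pairwise disjoint.
\end{lemma}

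\begin{proof}
We may assume that $Y=\langle\gamma\rangle$. Strands are confined, so by Lemma~\ref{lem:tube} they lie in the subgraph of $\Gamma$ spanned by the vertices within $\mu$ of $Y$. Let $\Theta$ be the quotient of this subgraph by $\langle\gamma\rangle$. It is a finite graph. If $u,v$ label loops at a vertex of $\Theta$, then $\pi(uv)=\pi(vu)$, and so $uv=vu$ by Lemma~\ref{lem:confined}. Hence $\Theta$ has no branching component. The label of a cycle of $\Theta$ is non-trivial in $G$, so the preimage of the cycles is a disjoint union of finitely many strands. Any strand eventually runs around one cycle of $\Theta$. It therefore shares a forward ray with one of these finitely many strands, and equals it by periodicity.
\end{proof}

We write $\st(\gamma)$ for the number of strands of a $\gamma$-axis. Some positive power of $\gamma$ preserves each strand of $\langle\gamma\rangle$. Next we show that multiplication preserves long segments of strands.

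\begin{lemma}\label{lem:periodic}
Given $f\in G$ and $P\geq1$, there are $P'$ and $C$ such that, if $w\in L$ has a factor $w[i,j]$ of period $P$ with $j-i\geq2C$, then $(w\cdot f)[i+C,j-C]$ has period $P'$.
\end{lemma}

\begin{proof}
By \eqref{eq:length}, after decreasing $j$ by a bounded amount we may assume that $j\leq|w\cdot f|$ and that $w[i,j]$ is a power of a word $v$ of length $P$. Let $M$ be the number of states of $\cM_f$. The path labelled $(w,w\cdot f)$ contains a loop $(v^a,u_1)$ within the first $M$ copies of $v$ and a loop $(v^b,u_2)$ within the last $M$ copies, with $1\leq a,b\leq M$. Let $u=u_1u'u_2$ be the factor of $w\cdot f$ which spans both loops. Repeating the first loop $b$ more times, or the second loop $a$ more times, gives accepted pairs with the same first coordinate. Their second coordinates must agree, so $u_1^bu=uu_2^a$. Hence $u$ has period $abP$, and we may take $P'=(M!)^2P$.
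\end{proof}

\begin{lemma}\label{lem:persist}
For each loxodromic $\gamma$ there is a constant $C$ with the following property. Suppose that $w\in L$ follows a strand $\sigma$ of a $\gamma$-axis $Y$ during $[i,j]$, where $j-i\geq2C$, and let $s\in S$. Then $w'=w\cdot s$ follows a strand $\sigma'$ of $Y$ during $[i+C,j-C]$. Moreover, continuing $w[0,i+C]$ along $\sigma$ and $w'[0,i+C]$ along $\sigma'$ gives the label of an infinite path from the start state of $\cM_s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:periodic}, both words have a bounded period on $[i,j]$ apart from bounded margins. The states of a deterministic automaton reading such an input become periodic after a bounded time. So there are a time $i'$, with $i'-i$ bounded, and a loop $(v,v')$ of $\cM_s$ which is read repeatedly from time $i'$ until a bounded time before $j$. We may take $v$ to be a period of $\sigma$ and $v'$ to label a loop of $\cA$ at the state reached by $w'[0,i']$. Lemma~\ref{lem:basic}(3) gives
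\[d\bigl(w(i')\pi(v)^n,\,w'(i')\pi(v')^n\bigr)=o(n).\]
By Lemma~\ref{lem:rigid}, the bi-infinite path with period $v'$ through the end of $w'[0,i']$ is at finite Hausdorff distance from $\sigma$. It is the required strand.
\end{proof}

\begin{lemma}\label{lem:noswitch}
A path in $\Gamma$ which begins and ends on strands of the same axis is contained in a single strand of that axis.
\end{lemma}

\begin{proof}
Let the path have label $u$ and run from $\sigma$ to $\sigma'$. If $\sigma=\sigma'$, extend it along $\sigma$ beyond its initial vertex and apply Lemma~\ref{lem:confined}.

Suppose $\sigma\neq\sigma'$. After a translation, the path begins at the end of a prefix $p$. Choose a loxodromic element which translates both strands along themselves. Let $e$ and $e'$ be the corresponding periods of $\sigma$ and $\sigma'$, read from the two ends of the path, and put $w_{k,l}=\overline{pe^ku(e')^l}$. If the strands have opposite signs, then $\pi(w_{n,n})$ is independent of $n$, contradicting Lemma~\ref{lem:basic}(1).

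If they have the same sign, then $\pi(w_{2n,n})=\pi(w_{n,2n})$, so these words are joined by a chain of length $o(n)$. The first follows $\sigma$ from time $|p|$ to time $|p|+2n|e|$. By Lemma~\ref{lem:persist}, the second follows a single strand during $[o(n),2n|e|-o(n)]$. But it is on $\sigma$ at time $|p|+n|e|$ and on $\sigma'$ at time $|p|+n|e|+|u|$. This contradicts the disjointness of strands.
\end{proof}

\begin{lemma}\label{lem:slow}
Let $Y$ be a $\gamma$-axis. The following hold with constants independent of the choice of $\gamma$-axis.
\begin{enumerate}
\item A confined path with both ends within $T$ of $Y$ follows a strand of $Y$, apart from its first and last $C(T+1)$ edges.
\item For every $\eps>0$ there is $C_\eps$ such that $\tau_Y$ changes by at most $\eps N+C_\eps$ along any path with $N$ edges, none of which lies on a strand of $Y$.
\item Some prefix ends on a strand of $\langle\gamma\rangle$. In particular $\st(\gamma)\geq1$.
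\end{enumerate}
\end{lemma}

\begin{proof}
Every sufficiently long path in the finite graph $\Theta$ of Lemma~\ref{lem:finite} meets a cycle. So (1) follows from Lemmas~\ref{lem:tube} and~\ref{lem:noswitch}.

It is enough to prove (2) for confined paths. Take $R$ from Lemma~\ref{lem:far} for the given $\eps$ and $T=1$. By (1), the first and last visits of the path to the $R$-neighbourhood of $Y$ are a bounded time apart. Apply Lemma~\ref{lem:far}(2) before the first visit and after the last.

For (3), the word $\psi^{-1}(\gamma^n)$ has length $O(n)$ and changes $\tau_{\langle\gamma\rangle}$ by $n-o(n)$. By (2) it meets a strand when $n\in\cN$ is large.
\end{proof}

\subsection{An axis with the fewest strands}

Fix a loxodromic element $\xi$ for which $\st(\xi)$ is as small as possible. This choice is modelled on the magic words used to compute the degree of a finite-to-one code in symbolic dynamics \cite[Section 9.1]{LM}.

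\begin{proposition}\label{prop:magic}
Let $Y$ and $Y'$ be non-parallel $\xi$-axes, and let $\sigma$ be a strand of $Y$.
\begin{enumerate}
\item There are paths from $\sigma$ to a positive strand of $Y'$ and to a negative strand of $Y'$.
\item Every path from $\sigma$ to a strand of $Y'$ is confined.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $Y=\langle\xi\rangle$ and $Y'=gY$ with $g\notin E(\xi)$. Choose $P\geq1$ so that $\xi^P$ preserves every strand of $Y$. Let $\alpha\in\{\xi^P,\xi^{-P}\}$ translate $\sigma$ forwards, and let $\beta$ be either of $\xi^{\pm P}$. For $M\geq1$ let $Z_M$ be the bi-infinite sequence whose steps are, periodically, $\alpha$ repeated $2M$ times, $g$, $\beta$ repeated $2M$ times, and $g$. Position it so that it contains the consecutive points
\[\alpha^{-2M},\dots,\alpha^{-1},\ 1,\ g,\ g\beta,\dots,g\beta^{2M}.\]
The two sequences with steps $\cdots\alpha\alpha g\beta\beta\cdots$ and $\cdots\beta\beta g\alpha\alpha\cdots$ give quasi-geodesics in $X$, since $g\notin E(\xi)$. By the local-to-global principle for quasi-geodesics, there is $\lambda$ such that $Z_M$ is a $\lambda$-line for all large $M$. So $\gamma_M=g\beta^{2M}g\alpha^{2M}$, which translates $Z_M$, is loxodromic.

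Let $\theta$ be a strand of $\langle\gamma_M\rangle$. In this paragraph, bounded means bounded independently of $M$. By Lemma~\ref{lem:tube}, $\theta$ stays a bounded distance from $Z_M$. As it is a uniform quasi-geodesic, it passes within a bounded distance of every point of $Z_M$, and it backtracks along $Z_M$ only by a bounded amount. By Lemma~\ref{lem:slow}(1), it contains a segment of a strand $\Phi(\theta)$ of $Y$ whose ends are a bounded distance from $\alpha^{-2M}$ and $1$. Similarly it contains a segment of a strand $\Phi'(\theta)$ of $Y'$ whose ends are a bounded distance from $g$ and $g\beta^{2M}$.

Fix a vertex on each strand of $Y$, and call its translate by $\alpha^{-M}$ the \emph{midpoint} of that strand. Define midpoints on the strands of $Y'$ in the same way, using $g\beta^Mg^{-1}$. For large $M$, the strand $\theta$ contains the midpoints of $\Phi(\theta)$ and $\Phi'(\theta)$. Since the strands of $\langle\gamma_M\rangle$ are disjoint, $\Phi$ and $\Phi'$ are injective. By the minimality of $\st(\xi)$ they are bijective.

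The strand $\Phi^{-1}(\sigma)$ runs along $Z_M$ in the positive direction. After following $\sigma$, it therefore follows a strand of $Y'$ in the direction of $\beta$. Both choices of $\beta$ are allowed, which proves (1).

Given a path from $\sigma$ to a strand $\sigma'$ of $Y'$, choose $\beta$ to match the direction of $\sigma'$. For large $M$, the path extends backwards to the midpoint of $\sigma$ and forwards to the midpoint of $\sigma'$. Both midpoints lie on strands of $\langle\gamma_M\rangle$. By Lemma~\ref{lem:noswitch} the extended path lies in one such strand, so it is confined.
\end{proof}

\section{Normal forms with bounded Cayley distance}\label{sec:settled}

A \emph{ray} is an infinite path $\rho$ in $\Gamma$ from $(1,q_0)$ which eventually follows a strand of a $\xi$-axis $Y$. We identify it with its label and say that it \emph{lands} on $Y$. Its \emph{landing time} $t(\rho)$ is the first time at which it is on a strand of $Y$. By Lemma~\ref{lem:noswitch}, it never leaves that strand. Two rays landing on $Y$ are \emph{adjacent} if together they label an infinite path from the start state of $\cM_s$ for some $s\in S$. This relation is symmetric, and we call its connected components \emph{bundles}.

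Let $C_1$ be the constant of Lemma~\ref{lem:persist} for $\xi$. That lemma has two immediate consequences.
\begin{itemize}
\item[(R1)] The landing times of adjacent rays differ by at most $C_1$.
\item[(R2)] If $w\in L$ begins with $\rho[0,i]$, where $i\geq t(\rho)+2C_1$, and $s\in S$, then $w\cdot s$ begins with $\rho'[0,i-C_1]$ for some ray $\rho'$ adjacent to $\rho$.
\end{itemize}
Using Lemma~\ref{lem:slow}(3), fix a ray $\rho_0$ which lands on $Y_0=\langle\xi\rangle$, and let $\sigma_0$ be the strand that it follows.

\begin{lemma}\label{lem:bundle}
There are a number $\nu$ and a prefix $p_0$ of $\rho_0$, ending on $\sigma_0$, such that the bundle of any ray beginning with $p_0$ has at most $\nu$ elements.
\end{lemma}

\begin{proof}
We first show that the bundle $\cB_0$ of $\rho_0$ is finite. Suppose that a ray $\rho$ lands on $Y_0$ at a time $t\in[n,2n]$. By Lemma~\ref{lem:slow}(2) we have $|\tau_{Y_0}(\rho(t))|=o(n)$. As $\rho(t)$ is a bounded distance from $Y_0$, this gives $\|\rho(t)\|=o(n)$, contradicting Lemma~\ref{lem:basic}(1) when $n\in\cN$ is large. By (R1), the landing times in $\cB_0$ cannot cross such an interval $[n,2n]$. They are therefore bounded by some $t_0$, and $\cB_0$ is finite.

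Put $\nu=|\cB_0|\st(\xi)$ and $p_0=\rho_0[0,t_0+(\nu+2)C_1]$. Let $\rho$ begin with $p_0$ and land on $Y$. If $Y$ is parallel to $Y_0$, then $\rho=\rho_0$ by Lemma~\ref{lem:noswitch}. Otherwise, consider the rays which land on $Y$ and agree with a member of $\cB_0$ up to time $t_0$. By Proposition~\ref{prop:magic}(2) and Lemma~\ref{lem:confined}, such a ray is determined by that member of $\cB_0$ and by the strand of $Y$ on which it lands. So there are at most $\nu$ of them. Long initial segments of adjacent rays extend to pairs $(w,w\cdot s)$, so by (R2) every ray within $\nu$ adjacency steps of $\rho$ is of this kind. If the bundle of $\rho$ had more than $\nu$ elements, at least $\nu+1$ of them would lie within $\nu$ steps of $\rho$, which is impossible.
\end{proof}

\begin{definition}
A prefix $p_0u$ is \emph{$k$-settled} if $|u|\geq k$ and its last $k$ edges lie on a strand of a $\xi$-axis $Y$. We also say that it is $k$-settled \emph{on $Y$}.
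\end{definition}

\begin{proposition}\label{prop:exact}
There is a constant $K$ such that $d(\pi(p),\psi(\bar p))\leq K$ for every $K$-settled prefix $p$.
\end{proposition}

\begin{proof}
Let $p$ be $\nu C_1$-settled, and put $i=|p|$. Continue $p$ along its strand to a ray $\rho_1$, and number the rays of its bundle $\rho_1,\dots,\rho_l$, where $l\leq\nu$. By (R1) they have all landed by time $i$. The \emph{type} of $p$, which depends on these choices, consists of
\begin{itemize}
\item the number $l$ and the periodic words $\rho_a[i,\infty)$;
\item the states of $\cA$ reached by the words $\rho_a[0,i]$;
\item for all $a,b$ and $s\in S$, the state of $\cM_s$ reached by $(\rho_a[0,i],\rho_b[0,i])$, or the fact that this pair cannot be read.
\end{itemize}
There are finitely many types, and the type of $\rho_1[0,i]$ determines that of $\rho_1[0,i+1]$. Hence there are constants $K_0$ and $P$ such that, if $p$ is $K_0$-settled and $e=\rho_1[i,i+P]$, then all the prefixes $pe^k$ have the same type as $p$. The word $e$ is determined by the type. Below, $p$ ranges over the $K_0$-settled prefixes of one type.

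\smallskip
\emph{Claim.} For each word $u$ such that $pu$ is a prefix, there are $k_0$ and $f\in G$, depending only on the type and on $u$, such that
\begin{equation}\label{eq:local}
\psi(\overline{pe^ku})=\psi(\overline{pe^k})f\qquad\text{for all }k\geq k_0.
\end{equation}

To prove this, fix one prefix $p$ of the type. The words $\overline{pe^n}$ and $\overline{pe^nu}$ are joined by a chain of length $o(n)$. By (R2), for some large $n\in\cN$ every word in this chain begins with one of the words $\rho_a[0,i]$. Given any other prefix of the same type, replace these initial segments by the corresponding ones from its bundle. The automata $\cM_s$ reach the same states as before, so the result is again a chain, with the same sequence of generators. Let $f$ be their product. We have proved \eqref{eq:local} for $k=n$ and every prefix of the type. Applying it to $pe^{k-n}$ proves the claim with $k_0=n$.

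\smallskip
Put $D(p)=\pi(p)^{-1}\psi(\bar p)$. First apply the claim with $u=e$. For $p'=pe^{k_0}$ we get
\[d\bigl(\pi(e)^n,D(p')f^n\bigr)=\|D(p'e^n)\|=o(n).\]
By Lemma~\ref{lem:rigid}, $f$ is loxodromic and $D(p')$ carries $f^{+\infty}$ to $\pi(e)^{+\infty}$. As $p$ varies within its type, the elements $D(p')$ therefore lie in one right coset of $E(\pi(e))$, and so within a bounded distance of $\langle\pi(e)\rangle$. There are finitely many types. Hence there is a constant $K_1$ such that
\begin{equation}\label{eq:nearaxis}
d(\psi(\overline{p'}),Y)\leq K_1\quad\text{whenever $p'$ is $K_1$-settled on $Y$.}
\end{equation}

It remains to bound the error in the direction of $Y$. For each type fix a representative $p_*$, settled on an axis $Y_*$. By Proposition~\ref{prop:magic}(1), some path leads from its strand to a strand of an axis $Y_*'$ not parallel to $Y_*$. After translating this path and $Y_*'$ along the first strand, we obtain a word $u$ such that $p_*u$ is $K_1$-settled on $Y_*'$, with $|u|\geq K_1$. Apply the claim to $u$. If $p'$ has this type and is $K$-settled with $K$ large, then \eqref{eq:nearaxis} applies to both $p'$ and $p'u$, and $\psi(\overline{p'u})=\psi(\overline{p'})f$. So $D(p')$ is a bounded distance from both of the fixed axes $\pi(p_*)^{-1}Y_*$ and $\pi(p_*)^{-1}Y_*'$. They are not parallel, so $D(p')$ lies in a finite set. Increasing $K$ completes the proof.
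\end{proof}

From now on, \emph{settled} means $K$-settled.

\section{Density of settled normal forms}\label{sec:dense}

Proposition~\ref{prop:magic} provides rays heading towards both ends of an axis. These rays could conceivably approach the axis slowly and land far apart, leaving a long segment of it with no settled prefix ending nearby. In this section we show that this does not happen. The difficulty is that consecutive words in a chain need not fellow travel, so we begin by describing how they can fail to do so.

\begin{lemma}\label{lem:tail}
There are a constant $C_2$ and a regular language $\cT\subseteq S^*$, closed under taking factors, with the following properties.
\begin{enumerate}
\item $\hd(1,\pi(u))\leq C_2$ for all $u\in\cT$.
\item If $w\in L$, $s\in S$ and $w'=w\cdot s$, there is a time $i^*$ such that $d(w(i),w'(i))\leq C_2$ for all $i\leq i^*$, while $w[i^*,\infty)$ and $w'[i^*,\infty)$ lie in $\cT$.
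\end{enumerate}
\end{lemma}

\begin{proof}
For a state $q$ of $\cM_s$, let $W_q$ be the set of elements $\pi(p)^{-1}\pi(p')$, where $(p,p')$ labels a path from the start state to $q$. A path from $q$ to $q'$ labelled $(u,u')$ gives an injection $z\mapsto\pi(u)^{-1}z\pi(u')$ from $W_q$ to $W_{q'}$. Loops contain no padding symbols, by \eqref{eq:length}. Both coordinates of a non-empty loop represent elements of infinite order, by Lemma~\ref{lem:basic}(1). Distinct loops at a state have distinct first coordinates, because $\cM_s$ accepts the graph of a function.

We claim that $W_{q_1}$ is finite if $q_1$ carries a loop $(v,v')$ with a loxodromic coordinate. By Lemmas~\ref{lem:basic}(3) and~\ref{lem:rigid}, both coordinates are loxodromic, and each $z\in W_{q_1}$ satisfies
\begin{equation}\label{eq:conj}
z\pi(v')^kz^{-1}=\pi(v)^k\quad\text{for some }k\geq1.
\end{equation}
Hence $W_{q_1}W_{q_1}^{-1}\subseteq E(\pi(v))$. Suppose that $W_{q_1}$ is infinite. Among the states which lead to $q_1$ and have infinite $W_q$, choose a state $q$ in an earliest component. The infinite set $W_qW_q^{-1}$ lies in a conjugate $E$ of $E(\pi(v))$. For any loop $(u,u')$ at $q$, conjugation by $\pi(u)^{-1}$ maps this set into itself, and so $\pi(u)\in E$. Now $E$ has only $O(n)$ elements of length $O(n)$. By Lemma~\ref{lem:basic}(2), the component of $q$ is not branching. By the choice of $q$ it must be a simple cycle, say with label $(u,u')$, and $W_q$ is the union of finitely many forward orbits of the map $z\mapsto\pi(u)^{-1}z\pi(u')$. The element $\pi(u)\in E$ has infinite order, so it is loxodromic. Then \eqref{eq:conj}, applied at $q$, shows that these orbits are finite. This contradiction proves the claim.

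Let $\cT$ consist of the empty word and the coordinates, without padding, of the labels of all paths in the automata $\cM_s$ which start at a state $q$ with $W_q$ infinite. Such paths visit only states of this kind. By the claim and Lemma~\ref{lem:semigroup}, the coordinates of the loops at each of these states move $x_0$ a bounded distance. A path inside a component can be closed up to a loop by a bounded number of edges, and any path visits a bounded number of components. This proves (1). For (2), let $i^*$ be the first time at which the path labelled $(w,w')$ reaches a state with $W_q$ infinite, or the length of this path if there is no such time.
\end{proof}

\begin{lemma}\label{lem:sparse}
There is a constant $B_2$ such that for each $f\in G$ there is a number $r$ with the following property. Suppose that $w'=w\cdot f$, that $w[i,\infty)$ and $w'[i,\infty)$ lie in $\cT$, and that $\hd(w(i),w'(i))\geq B_2$. Then $w'[i,\infty)$ is a concatenation of at most $r$ words, each having a period at most $r$.
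\end{lemma}

\begin{proof}
Choose $B_2$ so that a uniformly bounded number of elements move both of two given points at distance at least $B_2-2C_2$ by at most $2C_2$. From time $i$ onwards, run $\cM_f$ together with an automaton for $\cT$ on each coordinate. The size of this product automaton depends only on $f$. It therefore suffices to show that the path labelled by the two suffixes meets no branching component of it.

Suppose that at time $i'\geq i$ the path is at a state with two distinct loops of equal length. Put $z=w(i')^{-1}w'(i')$, so that $\hd(1,z)\geq B_2-2C_2$. Products of $n$ of these loops give $2^n$ loops $(u,u')$ with distinct first coordinates and with $u,u'\in\cT$. By Lemma~\ref{lem:basic}(2), $\pi(u)$ takes $2^{n-o(n)}$ values. By Lemma~\ref{lem:basic}(3), the element $\pi(u)^{-1}z\pi(u')$ has length $o(n)$, so it takes at most $2^{o(n)}$ values. Thus one value $z'$ occurs for $2^{n-o(n)}$ distinct elements $a=\pi(u)$. Each of them satisfies $\hd(a,1)\leq C_2$ and $\hd(az',z)\leq C_2$. If $a_0$ is one of them, then all the elements $aa_0^{-1}$ move both $x_0$ and $zx_0$ by at most $2C_2$. For large $n\in\cN$ this contradicts the choice of $B_2$.
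\end{proof}

Write $\rho_0=p_0e_0e_0\cdots$, where $e_0$ labels a loop of $\cA$ at the state reached by $p_0$. The element $\zeta=\pi(p_0)\pi(e_0)\pi(p_0)^{-1}$ translates $\sigma_0$ forwards.

\begin{proposition}\label{prop:dense}
There is a constant $R_0$ such that for every $g\in G$ there are $a\geq0$ and a settled prefix $p$ with $d(\pi(p),\zeta^ag)\leq R_0$.
\end{proposition}

\begin{proof}
If $g\in E(\xi)$, we can use a prefix of $\rho_0$. Otherwise Proposition~\ref{prop:magic}(1) gives paths from $\sigma_0$ to strands of $g\langle\xi\rangle$ of both signs. Translating them by $\zeta^a$ with $a$ large, we obtain rays $\rho^+$ and $\rho^-$ which begin with $p_0$ and land on a positive and a negative strand of the axis $Y=(y_j)$, where $y_j=\zeta^ag\xi^j$.

Let $p^\pm$ be the prefix of $\rho^\pm$ of length $t(\rho^\pm)+K+|p_0|$, and put $\ell^\pm=\tau_Y(\pi(p^\pm))$. These prefixes and all longer ones are settled. Their endpoints come within a bounded distance of every $y_j$ with $j\geq\ell^+$ or $j\leq\ell^-$. So it suffices to bound $k=\ell^+-\ell^-$ from above, independently of $g$.

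Suppose instead that there is a sequence of examples with $k\to\infty$. In the rest of the proof, $C$ denotes a constant independent of the example, which may change from line to line, and $B$ is the constant of Lemma~\ref{lem:far} for $\xi$-axes. By Proposition~\ref{prop:exact} there is a chain
\[w_0=\overline{p^-},\ w_1,\ \dots,\ w_J=\overline{p^+}\qquad\text{with }J\leq Ck.\]
Put $\tau_j(i)=\tau_Y(w_j(i))$ and $b(j)=\tau_Y(\pi(w_j))$.

\smallskip
\emph{Step 1: an interval far from $Y$.}
Let $N=\max\{|w_0|,|w_J|\}$. Call a time $i\in[0,N]$ \emph{near} if $w_0(i)$ or $w_J(i)$ lies within $C_2J+k$ of $Y$. Each of $w_0$ and $w_J$ consists of a bounded number of confined paths and single edges, and has a bounded number of edges on strands of $Y$. Their lengths differ by at most $mJ$. By Lemma~\ref{lem:slow}(1), the near times are covered by a bounded number of intervals of length at most $Ck$. By Lemma~\ref{lem:slow}(2), the oscillation of $\tau_0$ or $\tau_J$ on one of these intervals, divided by $k$, tends to $0$.

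The function $\tau_J-\tau_0$ has bounded increments, vanishes at $0$, and is at least $k-C$ at $N$. Consider the times after it is last smaller than $k/4$, and remove the intervals above. On one of the remaining intervals $I$, it increases by at least $2ck$, where $c>0$ is independent of $k$. So one of $\tau_0,\tau_J$ changes by at least $ck$ between the ends of $I$. After reversing the chain and replacing $\tau_Y$ by $-\tau_Y$ if necessary, we may assume that
\begin{itemize}
\item $I$ contains no near times;
\item $|\tau_J(i)-\tau_0(i)|\geq k/4$ for all $i\in I$;
\item $\tau_J(\max I)-\tau_J(\min I)\geq ck$.
\end{itemize}

\smallskip
\emph{Step 2: the last failure to fellow travel.}
Let $i^*_j$ be the time given by Lemma~\ref{lem:tail}(2) for the pair $(w_{j-1},w_j)$. For $i\in I$, let $j(i)$ be the largest $j$ with $i_j^*<i$, or $0$ if there is none. This is a non-decreasing function of $i$. The points $w_j(i)$ with $j(i)\leq j\leq J$ form a sequence with steps at most $C_2$. Since $i$ is not near,
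\begin{equation}\label{eq:farfront}
d(w_j(i),Y)\geq k\qquad(i\in I,\ j\geq j(i)).
\end{equation}
By Lemma~\ref{lem:far}(2), there is a number $\eps$, tending to $0$ as $k\to\infty$, such that
\begin{equation}\label{eq:frozen}
|\tau_j(i)-\tau_{j'}(i)|\leq\eps|j-j'|+B\qquad(i\in I,\ j,j'\geq j(i)).
\end{equation}
As $|\tau_J(i)-\tau_0(i)|\geq k/4$, this shows that $j(i)\neq0$ when $k$ is large. Hence $w_{j(i)}[i-1,\infty)\in\cT$, and so by \eqref{eq:lip}
\begin{equation}\label{eq:front}
|\tau_{j(i)}(i')-b(j(i))|\leq C\qquad(i\in I,\ i'\geq i-1).
\end{equation}

Let $\cJ=\{j(i)\mid i\in I\}$. From \eqref{eq:frozen}, \eqref{eq:front} and Step 1 we get $b(\max\cJ)-b(\min\cJ)\geq ck/2$ for large $k$. Consecutive elements $j<j'$ of $\cJ$ have the form $j(i)$ and $j(i+1)$. Comparing them at time $i$ gives
\begin{equation}\label{eq:gaps}
|b(j')-b(j)|\leq\eps(j'-j)+C.
\end{equation}

Choose $c'>0$, independent of $k$, with $c'J\leq ck/4$. Let $j_1\in\cJ$ minimise $b(j)-c'j$. Then
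\[b(j)-b(j_1)\geq c'(j-j_1)\quad(j\in\cJ),\qquad b(\max\cJ)-b(j_1)\geq ck/4.\]
For fixed $H>0$ and large $k$, let $j[H]$ be the least $j\in\cJ$ with $j>j_1$ and $b(j)\geq b(j_1)+H$. Applying \eqref{eq:gaps} to $j[H]$ and its predecessor in $\cJ$ gives
\[c'(j[H]-j_1)\leq b(j[H])-b(j_1)\leq H+\eps(j[H]-j_1)+C.\]
Once $\eps\leq c'/2$, it follows that
\begin{equation}\label{eq:fast}
j[H]-j_1\leq C(H+1)\quad\text{and}\quad H\leq b(j[H])-b(j_1)\leq C(H+1),
\end{equation}
with $C$ independent of $H$.

\smallskip
\emph{Step 3: periodic tails.}
Fix a large constant $H_0$, and write $j_2=j[H_0]=j(i_2)$ with $i_2\in I$. Both $w_{j_1}[i_2,\infty)$ and $w_{j_2}[i_2,\infty)$ lie in $\cT$. By \eqref{eq:front} and \eqref{eq:lip}, we can choose $H_0$ so that $\hd(w_{j_1}(i_2),w_{j_2}(i_2))\geq B_2$. By \eqref{eq:fast}, $j_2-j_1$ is bounded. Lemma~\ref{lem:sparse} therefore shows that $w_{j_2}[i_2,\infty)$ is a concatenation of at most $r$ words with periods at most $r$, where $r$ is independent of $k$.

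Now fix any $H\geq H_0$, and write $j_3=j[H]=j(i_3)$ with $i_3\geq i_2$. The difference $j_3-j_2$ is bounded in terms of $H$. Apply Lemma~\ref{lem:periodic} to each of the periodic pieces just found, and regard the short words between the resulting factors as further pieces. We find that $w_{j_3}[i_2,\infty)$ is a concatenation of at most $2r+1$ words whose periods are bounded in terms of $H$. The bound on the number of pieces does not depend on $H$.

By \eqref{eq:farfront}, the path $w_{j_3}$ stays at distance at least $k$ from $Y$ during $[i_2,i_3]$. The part of each piece lying in this interval has the form $v^lv'$, with $|v|$ and $|v'|$ bounded in terms of $H$. For large $k$ it changes $\tau_Y$ by at most $2B$, by Lemma~\ref{lem:far}(1). So
\[|\tau_{j_3}(i_3)-\tau_{j_3}(i_2)|\leq(4r+2)B.\]
Also $|\tau_{j_3}(i_2)-\tau_{j_2}(i_2)|\leq B+1$ for large $k$, by \eqref{eq:frozen}. With \eqref{eq:front} this gives $b(j_3)-b(j_2)\leq(4r+3)B+C$. By \eqref{eq:fast},
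\[H\leq b(j_3)-b(j_1)\leq(4r+3)B+C(H_0+2).\]
The right-hand side does not depend on $H$, so we have a contradiction when $H$ is large.
\end{proof}

\section{Separating acylindrically hyperbolic Cayley automatic groups from automatic groups}\label{sec:main}

We can now assemble an automatic structure. The passage from a bounded Cayley distance to fellow travelling follows the proof of \cite[Theorem 8]{BT1}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose that $G$ is not $\ii$-separated. Then it has a Cayley automatic structure satisfying \eqref{eq:H}, and the previous sections apply.

Let $U$ be the set of words $u$ for which $p_0u$ is a settled prefix. Whether $K$ consecutive edges lie on a strand of some $\xi$-axis depends only on their image in $\cA$. Hence $U$ is regular, and so is $L_0=\{\overline{p_0u}\mid u\in U\}$. We have $e_0U\subseteq U$. Conversely, if $e_0u\in U$ and $|u|\geq K$, then $u\in U$. Put $U_0=U\setminus e_0U$. Then $U=e_0^*U_0$, and no word of $U_0$ agrees with $e_0e_0\cdots$ in its first $K+|e_0|$ letters. Define the regular language
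\[\Lambda_0=\{e_0^ju\mid j\in\Z,\ u\in U_0\},\]
where a negative power of $e_0$ means a power of its formal inverse. Applying Proposition~\ref{prop:dense} to $\pi(p_0)g$ shows that every $g\in G$ is within $R_0$ of $\pi(\Lambda_0)$.

Let $e_0^ju$ and $e_0^{j'}u'$, with $u,u'\in U_0$, have endpoints at distance at most $2R_0+1$. We show that they fellow travel with a uniform constant. For large $a$, the prefixes
\[p=p_0e_0^{a+j}u\qquad\text{and}\qquad p'=p_0e_0^{a+j'}u'\]
are settled. By Proposition~\ref{prop:exact}, $\overline{p'}=\bar p\cdot f$ with $\|f\|\leq2R_0+1+2K$. For each of these finitely many $f$, take an automaton accepting the pairs $(w,w\cdot f)$ which lie in $L_0\times L_0$. The images under $\pi$ of the two words in an accepted pair are within $\|f\|+2K+2m$ of each other. Every path from the start state extends to an accepted path by a bounded number of edges. So there is a uniform constant $C$ with
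\begin{equation}\label{eq:ft}
d(p(i),p'(i))\leq C\qquad\text{for all }i.
\end{equation}

The word $\bar p$ follows $\sigma_0$ from time $|p_0|$ to time $|p_0|+(a+j)|e_0|$. By Lemmas~\ref{lem:persist} and~\ref{lem:noswitch}, so does $\overline{p'}$, except for a bounded time at the end. On the other hand, since $u'\in U_0$, the word $\overline{p'}$ leaves $\sigma_0$ or ends within a bounded time after $|p_0|+(a+j')|e_0|$. Thus $j-j'$ is bounded above, and by symmetry $|j-j'|$ is bounded. Together with \eqref{eq:ft}, this bounds
\[d\bigl(\pi(e_0)^ju(i),\ \pi(e_0)^{j'}u'(i)\bigr)\]
uniformly in $i$. The initial parts $e_0^j$ and $e_0^{j'}$ also fellow travel, and their lengths differ by a bounded amount. Hence $e_0^ju$ and $e_0^{j'}u'$ fellow travel with a uniform constant.

Finally, let $\Lambda$ consist of the words of $\Lambda_0$ followed by arbitrary words of length at most $R_0$. It is regular, it maps onto $G$, and it satisfies the hypothesis of Theorem~\ref{thm:ft}. Therefore $G$ is automatic.
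\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The group $G*\Z$ is Cayley automatic \cite[Theorem 10.8]{KKM}. A free product is automatic if and only if both factors are automatic \cite{BGSS}. If $G$ is automatic, then $G*\Z$ has a structure with $h=0$, so it is not $\ii$-separated. If $G$ is not automatic, then neither is $G*\Z$. In this case $G$ is non-trivial, so the action of $G*\Z$ on its Bass--Serre tree is acylindrical and non-elementary. By Theorem~\ref{thmA}, $G*\Z$ is $\ii$-separated.
\end{proof}

\section{Conclusion}

By Theorem~\ref{thmA}, a counterexample to the conjecture of Berdinsky, Elder and Taback cannot be acylindrically hyperbolic. By Theorem~\ref{thmB}, the full conjecture is equivalent to a closure property: if $G$ has a Cayley automatic structure with $\liminf h(n)/n=0$, then so does $G*\Z$.

Our proof depends on an axis having only finitely many strands. This is what allows a chain found at one sublinear scale to be reused at all scales in Proposition~\ref{prop:exact}. In a direct product of infinite groups, a periodic path can have infinitely many parallel copies, and the argument does not apply. Direct products of two acylindrically hyperbolic groups are therefore a natural next case to consider.

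\begin{thebibliography}{99}

\bibitem{BGSS} G. Baumslag, S. M. Gersten, M. Shapiro and H. Short, \emph{Automatic groups and amalgams}, J. Pure Appl. Algebra \textbf{76} (1991), 229--316.

\bibitem{BET} D. Berdinsky, M. Elder and J. Taback, \emph{On the geometry of Cayley automatic groups}, Internat. J. Algebra Comput. \textbf{32} (2022); arXiv:2008.02381.

\bibitem{BK} D. Berdinsky and B. Khoussainov, \emph{On automatic transitive graphs}, Developments in Language Theory (DLT 2014), Springer, 2014.

\bibitem{BT1} D. Berdinsky and P. Trakuldit, \emph{Measuring closeness between Cayley automatic groups and automatic groups}, Language and Automata Theory and Applications (LATA 2018), Springer, 2018; arXiv:1804.02548.

\bibitem{BT2} D. Berdinsky and P. Trakuldit, \emph{Towards quantitative classification of Cayley automatic groups}, arXiv:1902.00652.

\bibitem{BPT} S. B\'erub\'e, T. Palnitkar and J. Taback, \emph{Higher rank lamplighter groups are graph automatic}, J. Algebra \textbf{496} (2018), 315--343.

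\bibitem{BG} M. R. Bridson and D. Groves, \emph{The quadratic isoperimetric inequality for mapping tori of free group automorphisms}, Mem. Amer. Math. Soc. \textbf{203} (2010), no.~955.

\bibitem{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{Epstein} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston, \emph{Word Processing in Groups}, Jones and Bartlett, 1992.

\bibitem{GH} A. Genevois and C. Horbez, \emph{Acylindrical hyperbolicity of automorphism groups of infinitely-ended groups}, J. Topol. \textbf{14} (2021); arXiv:2002.01388.

\bibitem{KKM} O. Kharlampovich, B. Khoussainov and A. Miasnikov, \emph{From automatic structures to automatic groups}, Groups Geom. Dyn. \textbf{8} (2014), 157--198.

\bibitem{KB} P. Kruengthomya and D. Berdinsky, \emph{Extending the synchronous fellow traveler property}, arXiv:2401.13901.

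\bibitem{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem{Sisto} A. Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. \textbf{283} (2016), 649--658.

\end{thebibliography}

\end{document}
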